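# Suppression of Υ(6S) → Υ(1³D₃)η and a sum rule for the Υ(6S) → Υ(1³D_J)η transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the hadronic loop model of the $\Upsilon(6S)\to\Upsilon(1^3D_J)\eta$ ($J=1,2,3$) decays in closed form, treating the bottom mesons nonrelativistically. The published $J=1$ rate is reproduced. The ratio of the $J=3$ to the $J=1$ rate, however, is $(0.8\sim5)\times10^{-4}$ instead of the published 1.3. We derive an upper bound on the $J=3$ width that is independent of the cutoff, the $\Upsilon(1D)$ coupling and all phases. We also show that, at first order in the heavy-quark spins, the widths obey $\Gamma_2=3\Gamma_1+\Gamma_3/2$ for any decay mechanism. Together with the recent Belle limit, the loop ratios give $\mathcal B[\Upsilon(6S)\to\Upsilon(1^3D_3)\eta]\lesssim4\times10^{-7}$. Searches at Belle II should therefore target $J=1$ and $J=2$.

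## I. Introduction

The Belle II experiment at SuperKEKB can collect large samples of bottomonia above the open-bottom threshold. Most hidden-bottom decays of the highest of these states are still unmeasured, so estimates of their rates guide the searches.

The large hidden-bottom widths of the $\Upsilon(10860)$ found by Belle [1] have been attributed to loops of bottom mesons [2]. With this mechanism, Wang, Liu and Chen predicted $\Upsilon(10860)\to\Upsilon(1^3D_J)\eta$ at the $10^{-3}$ level [3], and Belle observed it [4].

Huang, Xu, Liu and Matsuki [5] extended the calculation to the $\Upsilon(11020)$, written below as $\Upsilon(6S)$. With $\mathcal B_J$ the branching ratio to $\Upsilon(1^3D_J)\eta$ and $\mathcal R_{JJ'}=\mathcal B_J/\mathcal B_{J'}$, they obtained

$$\mathcal B_1=(0.174\sim1.72)\times10^{-3},\qquad \mathcal R_{21}\approx0.85,\qquad \mathcal R_{31}\approx1.3 .\tag{1}$$

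This makes $J=3$ the leading channel. In contrast, $J=3$ came out as the smallest channel for the $\Upsilon(10860)$ [3] and for the $\Upsilon(10753)$ [6]. All of these results were obtained numerically, for particular cutoffs and couplings.

In 2026, Belle and Belle II separated the triplet at the $\Upsilon(10860)$ and saw no $\Upsilon(1^3D_3)\eta$ signal [7]. They also set the first limit at the $\Upsilon(6S)$.

In this work, we derive the amplitudes analytically and use them to bound the $J=3$ channel and to revise Eq. (1). Several earlier ideas enter:

- Spin-breaking quarkonium transitions were classified in Ref. [8].
- For the inverse decays $\Upsilon(1^3D_J)\to\Upsilon(1S)\eta$, Voloshin found the P-wave ratio $5:9:0$ in the multipole expansion [9]. After statistical weights, this is the special case $\Gamma_3=0$ of our sum rule.
- We use nonrelativistic loops as in Ref. [10], the spin decomposition of meson pairs as in Ref. [11], and Weinberg's probability argument [12].

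The paper is arranged as follows. Section II contains the sum rule, the loop amplitudes and the bounds. The parameters are collected in Sec. III, and the branching ratios are given in Sec. IV. Section V is a summary.

## II. The Υ(6S) → Υ(1³D_J)η amplitudes from spin symmetry and hadronic loops

Let $M$ and $M_J$ be the initial and final masses, and take the $z$ axis along the $\eta$ momentum $\vec q$. We normalize the helicity amplitudes by

$$\Gamma_J=\frac{2q^3M_J}{3\pi M}\sum_{\lambda=0,\pm1}|h_{J\lambda}|^2 .\tag{2}$$

Parity gives $|h_{J,-1}|=|h_{J1}|$ and $h_{10}=h_{30}=0$. The $\eta$ is in a P wave for $J=1$, in a P or F wave for $J=2$, and in a pure F wave for $J=3$. The fine splitting of the triplet is neglected in $h_{J\lambda}$.

Write the D-wave states in the basis $|\mu;L_z\rangle$, where $\mu$ is the projection of the $b\bar b$ spin $\vec S$. The $\lambda=1$ state is

$$|J,1\rangle=\sqrt6\,e_1|1;0\rangle+\sqrt2\,e_2|0;1\rangle+e_3|{-1};2\rangle,$$

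$$(e_1,e_2,e_3)=\frac{(1,-3,6)}{\sqrt{60}},\quad\frac{(-1,1,2)}{\sqrt{12}},\quad\frac{(1,2,1)}{\sqrt{15}}\qquad(J=1,2,3).\tag{3}$$

We also need $|2,0\rangle=(|{-1};1\rangle-|1;-1\rangle)/\sqrt2$.

*Sum rule.* Suppose that the initial state is a $^3S_1$ level in the heavy quark limit. The transition operator must be a pseudoscalar built from $\vec q$, the heavy spins and the symmetric traceless orbital tensor $\epsilon^{ij}$.

No spin-independent pseudoscalar exists, so the decay vanishes in the symmetry limit. The difference of the two quark spins has no matrix elements between spin triplets. At first order in the spins, only $S^i\epsilon^{*ij}q^j$ and $(\vec S\cdot\vec q)\,q^i\epsilon^{*ij}q^j$ remain. The operator therefore has the form

$$u\,S_z|L_z=0\rangle-\frac{v}{\sqrt2}\big(S_-|L_z=1\rangle-S_+|L_z=-1\rangle\big),$$

with arbitrary complex functions $u(q)$ and $v(q)$. Projecting on Eq. (3) gives $h_{J1}=\sqrt6e_1u-\sqrt2e_2v$ and $h_{20}=-\sqrt2v$. Thus

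$$\Gamma_1:\Gamma_2:\Gamma_3=\tfrac15|u+\sqrt3v|^2:\Big(\tfrac13|\sqrt3u+v|^2+2|v|^2\Big):\tfrac4{15}|\sqrt3u-2v|^2 .$$

The second entry equals $|u|^2+\frac73|v|^2+\frac2{\sqrt3}\mathrm{Re}\,uv^*$. So does three times the first entry plus half of the third. Hence

$$\boxed{\Gamma_2=3\Gamma_1+\tfrac12\Gamma_3}\tag{4}$$

for any mechanism and any $q$. A violation requires an amplitude of rank two in $\vec S$, which a D-wave admixture or a second-order hyperfine effect can supply.

*Vertices.* We now take the nonrelativistic reduction of the Lagrangians of Ref. [5]. The omitted terms are of relative order $E_\eta/m\approx15\%$ in each diagram, where $m$ is the bottom meson mass.

Label a meson pair by its number $n=0,1,2$ of vector mesons, with projector $P_n$ and threshold $E_n$. Both quarkonia couple to P-wave pairs in which the heavy spin $\vec S$ and the light spin $\vec s$ are triplets. We denote these states by $|\mu,\nu\rangle|m_\ell\rangle$, where $\nu$ and $m_\ell$ are the light spin and orbital projections.

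The $\Upsilon(6S)$ vertex is $c_nP_n\sum_{m_\ell}(-1)^{m_\ell}|\lambda,-m_\ell\rangle|m_\ell\rangle$, where $|m_\ell\rangle$ stands for the spherical component of the relative momentum $\vec l$. The couplings $c_n$ are independent and may be complex. They give the partial widths

$$\Gamma^{(n)}=\frac{m}{2\pi}w_n|c_n|^2k_n^3,\qquad (w_0,w_1,w_2)=\frac{(1,4,7)}{12},\qquad k_n^2=m(M-E_n).\tag{5}$$

The $\Upsilon(1^3D_J)$ vertex is a constant $g_D$ times the state $|J,\lambda\rangle$, with $L=2$ made from $s=1$ and $\ell=1$. From Eq. (3),

$$\begin{aligned}|J,1\rangle&=e_1|1,1\rangle|{-1}\rangle+\big(2e_1|1,0\rangle+e_2|0,1\rangle\big)|0\rangle+\big(e_1|1,-1\rangle+e_2|0,0\rangle+e_3|{-1},1\rangle\big)|1\rangle,\\ 2\,|2,0\rangle&=|{-1},0\rangle|1\rangle+\big(|{-1},1\rangle-|1,-1\rangle\big)|0\rangle-|1,0\rangle|{-1}\rangle .\end{aligned}\tag{6}$$

Each meson emits the $\eta$ through $g_\eta\,\vec\sigma\cdot\vec q$, acting on its light quark. With $\vec b=\vec q/2$ and $\vec p=\vec l-\vec b$, the triangle for the transition $n\to n'$ is

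$$T^{ij}=\int\frac{d^3l}{(2\pi)^3}\frac{l^ip^j\,f(p^2+\kappa^2)}{l^2-k^2-i0}=I\,\delta^{ij}+K\,\hat b^i\hat b^j .\tag{7}$$

Here $k=k_n$ and $\kappa^2=\kappa_{n'}^2=m(E_{n'}-M_J)$. The function $f$ contains the second energy denominator and the form factors. For the monopole choice of Ref. [5],

$$f(x)=\frac1x\Big(\frac{\beta^2}{x+\beta^2}\Big)^2,\qquad\beta^2=\frac{\Lambda^2-m^2}2,\qquad\Lambda=m+\alpha_\Lambda\times0.22~\mathrm{GeV}.\tag{8}$$

Since $T^{ij}$ is even in $\vec b$, the emissions from the two mesons add up to $2g_\eta q\,s_z$. We absorb the couplings by defining

$$\mathcal I_{nn'}=\sum_{\rm flavors}\sqrt N\,g_\eta g_Dm^2c_n\,I_{nn'},$$

where $N=2$ for the isoscalar nonstrange pair and $N=1$ for the strange pair. We define $\mathcal K_{nn'}$ in the same way and set $\mathcal L=\mathcal I+\mathcal K$. The loop is diagonal in $m_\ell$. It equals $\mathcal I$ for $m_\ell=\pm1$ and $\mathcal L$ for $m_\ell=0$.

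*Spin sums.* The projectors $P_n$ commute with the exchange of the two mesons. Acting on the triplet–triplet space, they therefore generate only a singlet–singlet component in addition, and $s_z$ annihilates it.

On the triplet–triplet space the mean value of $n$ is $\frac32+\frac12\vec S\cdot\vec s$. Let $\vec\Sigma=\vec S+\vec s$. Then $\Sigma=2$ is pure $n=2$, and $\Sigma=1$ is pure $n=1$. The state $\Sigma=0$ has $n=0$ with probability $3/4$ and $n=2$ with probability $1/4$.

In the basis $|\Sigma\,\Sigma_z\rangle$, the nonzero matrix elements that we need are

$$\langle22|s_z|22\rangle=1,\qquad\langle21|s_z|21\rangle=\langle11|s_z|11\rangle=-\langle21|s_z|11\rangle=\tfrac12,$$

$$\langle20|s_z|10\rangle=-\sqrt{1/3},\qquad\langle00|s_z|10\rangle=-\sqrt{2/3},$$

together with their transposes and reflections. Inserting them between the initial vertex and Eq. (6) gives

$$\begin{aligned}4h_{J1}={}&-4e_1\mathcal I_{22}+(2e_1+e_2)(\mathcal L_{22}-\mathcal L_{12})+(2e_1-e_2)(\mathcal L_{11}-\mathcal L_{21})\\&+(e_1+e_2+e_3)\mathcal I_{12}+(e_1-e_2+e_3)\mathcal I_{10}+(e_1-e_3)(\mathcal I_{01}+\mathcal I_{21}),\\4h_{20}={}&\mathcal I_{22}+\mathcal I_{12}-\mathcal I_{11}-\mathcal I_{21}+\mathcal L_{21}-\mathcal L_{01}.\end{aligned}$$

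In $h_{J1}$, the first term comes from $m_\ell=-1$, the next two from $m_\ell=0$, and the last three from $m_\ell=1$. With Eq. (3), the thirteen diagrams of Ref. [5] reduce to

$$\sum_\lambda|h_{1\lambda}|^2=\frac5{96}|X|^2,\qquad\sum_\lambda|h_{2\lambda}|^2=\frac{3|Y_1|^2+2|Y_0|^2}{32},\qquad\sum_\lambda|h_{3\lambda}|^2=\frac2{15}|W|^2,\tag{9}$$

where

$$\begin{aligned}W&=\mathcal K_{22}-\mathcal K_{12},\\X&=\mathcal I_{01}-(2\mathcal I_{10}+\mathcal I_{11}+\mathcal I_{12})+(2\mathcal I_{21}+\mathcal I_{22})+\mathcal K_{21}-\mathcal K_{11}+W/5,\\Y&=\mathcal I_{22}+\mathcal I_{12}-\mathcal I_{11}-\mathcal I_{01},\\Y_1&=Y+\mathcal K_{21}-\mathcal K_{11}-W/3,\qquad Y_0=Y+\mathcal K_{21}-\mathcal K_{01}.\end{aligned}\tag{10}$$

No expansion in $q$ or in the hyperfine splitting has been made. As a check, all amplitudes vanish when the six loops are equal, and Eq. (4) is recovered when the loops are linear in $n$ and $n'$. The $J=3$ amplitude contains only $K$, which is of order $q^2$ relative to $I$.

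*Loop functions.* For a single pole $1/(p^2+\sigma^2)$, a Feynman parameter gives $K=b\,\partial_bI$ and, up to a mass-independent constant, $I=\mathcal S(\sigma^2)$ with

$$\begin{aligned}\mathcal S&=-\frac1{8\pi}\int_0^1dy\,\sqrt{y\sigma^2-(1-y)k^2+y(1-y)b^2-i0}\\&=-\frac1{32\pi b^2}\Big[z(b^2-d^2)+(z^2+b^2)(d^2+b^2)\frac{\arctan(b/z)}b\Big].\end{aligned}$$

Here $z=\sigma-ik$ and $d=\sigma+ik$. The constant cancels in the partial fractions of Eq. (8), which yield

$$I=\mathcal S(\kappa^2)-\mathcal S(\kappa^2+\beta^2)+\beta^2\mathcal S'(\kappa^2+\beta^2),\qquad K=b\,\partial_bI .\tag{11}$$

*Size of the F wave.* To treat all cutoffs at once, consider the class

$$f=\int_{\sigma\ge\kappa}d\rho(\sigma)\,f_\sigma,\qquad f_\sigma=(p^2+\sigma^2)^{-3},\qquad d\rho\ge0 .\tag{12}$$

By Feynman parametrization, this class contains $1/x$ times any one or two monopole factors. In particular, it contains Eq. (8) for every $\alpha_\Lambda>0$.

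The Fourier transform of $f_\sigma$ is $(1+\sigma r)e^{-\sigma r}/32\pi\sigma^3$. In coordinate space, Eq. (7) then becomes, for $b<\kappa$,

$$I_\sigma=\frac1{32\pi\sigma}\int_0^\infty dr\,r(1-ikr)e^{-zr}\frac{j_1(br)}{br}=\frac1{32\pi\sigma z^3}\sum_{j\ge0}\Big(-\frac{b^2}{z^2}\Big)^j\Big(\frac\sigma{2j+3}-ik\Big).\tag{13}$$

The series for $K_\sigma$ has an extra factor $2j$ in each term.

Let $I^0_\sigma$ be the $j=0$ term and put $t=b^2/(\kappa^2+k^2)$. The last bracket in Eq. (13) decreases in modulus with $j$. Summing the geometric series gives

$$|I_\sigma-I^0_\sigma|\le\frac{t\,|I^0_\sigma|}{1-t},\qquad|K_\sigma|\le\frac{b^2|\sigma-5ik|}{80\pi\sigma|z|^5(1-t)^2}\le\frac{2t\,|I^0_\sigma|}{(1-t)^2}.\tag{14}$$

The phase of $I^0_\sigma$ is $3\arctan(k/\sigma)-\arctan(3k/\sigma)$, which increases with $k/\sigma$. It therefore lies between 0 and its value $\phi$ at $\sigma=\kappa$. It follows that $|\int d\rho\,I_\sigma^0|\ge\cos(\phi/2)\int d\rho\,|I^0_\sigma|$. Whenever the bracket below is positive, every form factor in the class thus satisfies

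$$\frac{|K|}{|I|}\le\frac{2t}{(1-t)^2}\Big[\cos\frac\phi2-\frac t{1-t}\Big]^{-1}.\tag{15}$$

*Bound on the $J=3$ width.* Define

$$(f,g)=\int\frac{d^3p}{(2\pi)^3}\,\frac{p^2}3\,fg,\qquad\|f\|^2=(f,f).$$

The probability $Z_f$ of finding a meson pair of a given flavor in the $\Upsilon(1^3D_3)$ is $Ng_D^2m^2\|F_D/x\|^2$, where $F_D$ is the form factor at that vertex. The form factor at the $\eta$ vertex does not exceed one. Hence

$$Ng_D^2m^2\|f\|^2\le Z_f,\qquad Z=\sum_{\rm flavors}Z_f\le1 .\tag{16}$$

Take the test function $f_*=(p^2+\kappa^2)^{-2}$, whose Fourier transform is $e^{-\kappa r}/8\pi\kappa$. It satisfies

$$(f_\sigma,f_*)=\frac1{32\pi\sigma(\sigma+\kappa)^4},\qquad\|f_*\|^2=\frac1{192\pi\kappa^3}.$$

For the two $J=3$ diagrams, $\kappa=\kappa_2$ exceeds $k$. Both $|\sigma-5ik|/|z|$ and $(\sigma+\kappa)/|z|$ then decrease for $\sigma\ge\kappa$. The first bound on $|K_\sigma|$ in Eq. (14), divided by $(f_\sigma,f_*)$, is therefore largest at $\sigma=\kappa$.

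We integrate over $d\rho$ and use $(f,f_*)\le\|f\|\,\|f_*\|$ to obtain

$$|K_{n2}|\le C_n\|f\|,\qquad C_n=\frac{4b^2}{5(1-t)^2}\sqrt{\frac{\kappa_2^5}{3\pi}}\;\frac{(\kappa_2^2+25k_n^2)^{1/2}}{(\kappa_2^2+k_n^2)^{5/2}} .$$

With Eq. (16), this gives

$$|W|\le\sum_{\rm flavors}|g_\eta|\,m\sqrt{Z_f}\,\big(|c_1|C_1+|c_2|C_2\big).$$

Now eliminate $|c_n|$ by Eq. (5), and apply the Cauchy–Schwarz inequality to the sums over $n$ and over flavors. The result is

$$\boxed{\Gamma_3\le Z\sum_{\rm flavors}\xi\,\big(\Gamma^{(1)}+\Gamma^{(2)}\big),\qquad\xi=\frac{8q^3M_3}{45M}\,g_\eta^2m\sum_{n=1,2}\frac{C_n^2}{w_nk_n^3}}\tag{17}$$

The coupling $g_D$, the form factor and the phases of the $c_n$ have all dropped out.

## III. Input parameters

We use $M=11.000$ GeV, $\Gamma_{\rm tot}=24$ MeV and $\Gamma_{ee}=0.13$ keV [13]. The masses $M_J=10.155$, 10.167 and 10.175 GeV of Ref. [7] give $q=0.618$, 0.604 and 0.594 GeV in Eq. (2). Inside the loops we take $M_J=M_2$, so that $b^2=0.0911~\mathrm{GeV}^2$.

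The meson mass is $m=5.30$ GeV for nonstrange pairs and 5.39 GeV for strange pairs. The open-bottom widths are the quark model values [14] adopted in Ref. [5]. Table I lists them with the derived quantities.

**Table I.** Open-bottom channels and the couplings obtained from Eq. (5).

| Channel | $\Gamma^{(n)}$ (MeV) | $k_n^2$ (GeV²) | $\kappa_n^2$ (GeV²) | $c_n$ (GeV$^{-3/2}$) |
|---|---|---|---|---|
| $B\bar B$ | 1.32 | 2.336 | 2.079 | 0.0725 |
| $B\bar B^*$ | 7.59 | 2.097 | 2.318 | 0.0943 |
| $B^*\bar B^*$ | 5.89 | 1.858 | 2.557 | 0.0687 |
| $B_s\bar B_s$ | 0.00131 | 1.435 | 3.055 | 0.0033 |
| $B_s\bar B_s^*$ | 0.136 | 1.173 | 3.316 | 0.0193 |
| $B_s^*\bar B_s^*$ | 0.310 | 0.912 | 3.578 | 0.0267 |

For the $\eta$ we keep the octet component, with $g_\pi=0.569$, $f_\pi=131$ MeV and $\theta=-19.1^\circ$ [5, 6]. This gives $g_\eta=g_\pi\cos\theta/(\sqrt6f_\pi)=1.676~\mathrm{GeV}^{-1}$ for nonstrange mesons, and $-2$ times this value for strange mesons.

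The covariant $\Upsilon_3B^*\bar B^*$ vertex of Ref. [5] has strength $8g_2m\sqrt{M_3}$. Dividing by the normalization factor $2m\sqrt{2M_3}$ gives $g_D=2\sqrt2\,g_2$. For comparison with that work we use its vector dominance value $g_2=9.83~\mathrm{GeV}^{-3/2}$.

This value is the least secure input. If one monopole factor is assigned to the $\Upsilon(1D)$ vertex, it corresponds to $Z$ of order 20 at $\alpha_\Lambda=1$. Neither the ratios nor Eq. (17) depend on it.

## IV. Estimate of branching ratios

We begin with the bounds. All loops have $t<0.022$ and $\phi<64^\circ$, so Eq. (15) gives

$$|K|<0.06\,|I|$$

for every cutoff. At $\sqrt s=10.866$ GeV, the same formula gives $|K|<0.03\,|I|$.

In Eq. (17), $(C_1,C_2)$ equals $(0.0127,0.0137)~\mathrm{GeV}^{1/2}$ for nonstrange pairs and $(0.0142,0.0146)~\mathrm{GeV}^{1/2}$ for strange pairs. We find

$$\mathcal B_3\le Z\Big[1.5\times10^{-4}\,\mathcal B(B\bar B^*+B^*\bar B^*)+1.9\times10^{-3}\,\mathcal B(B_s\bar B_s^*+B_s^*\bar B_s^*)\Big].\tag{18}$$

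With the widths of Table I, this means $\Gamma_3<2.9$ keV and $\mathcal B_3\le1.2\times10^{-4}$, even for $Z=1$. Reference [5] gave $\mathcal B_3=(2.28\sim22.1)\times10^{-4}$ from the same partial widths. That whole range lies above the bound.

For the widths themselves, we expand Eq. (11) as $I=I^{(0)}+K/2+O(b^4)$, where

$$I^{(0)}=\frac{(\sigma-\kappa)^2\,[\sigma\kappa-ik(\sigma+2\kappa)]}{24\pi(\kappa-ik)(\sigma-ik)^2},\qquad\sigma^2=\kappa^2+\beta^2 .$$

To a few percent, $K/I^{(0)}$ follows from Eq. (13) evaluated at the mean $\bar\sigma^2=\kappa^2+2\beta^2/3$ of the weight $d\rho$:

$$\frac K{I^{(0)}}\simeq-\frac{6b^2}5\,\frac{\bar\sigma-5ik}{(\bar\sigma-3ik)(\bar\sigma-ik)^2}.$$

The values at $\alpha_\Lambda=1$ are shown in Table II.

**Table II.** Loop functions at $\alpha_\Lambda=1$, with $I$ in $10^{-3}$ GeV and $K$ in $10^{-5}$ GeV.

| $nn'$ | $I$, nonstrange | $K$, nonstrange | $I$, strange | $K$, strange |
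|---|---|---|---|---|
| 01 | $0.616+0.831i$ | $2.05-2.62i$ | $0.647+0.384i$ | $-0.33-2.27i$ |
| 10 | $0.714+0.932i$ | $2.46-3.33i$ | $0.736+0.381i$ | $-0.73-2.66i$ |
| 11 | $0.680+0.807i$ | $1.83-3.03i$ | $0.675+0.327i$ | $-0.76-2.23i$ |
| 12 | $0.645+0.704i$ | $1.36-2.73i$ | $0.621+0.283i$ | $-0.76-1.89i$ |
| 21 | $0.746+0.774i$ | $1.50-3.45i$ | $0.694+0.260i$ | $-1.23-2.07i$ |
| 22 | $0.700+0.670i$ | $1.05-3.06i$ | $0.634+0.223i$ | $-1.14-1.72i$ |

We first take all $c_n$ constant and positive, which are the relative signs required by spin symmetry. This is the pointlike case of Table III.

The $\Upsilon(6S)$ is a large state, so we also test an extended vertex. Following the delta-shell model [15], we replace all three nonstrange couplings by one spin-symmetric function $3c\,j_1(lR)/(lR)$ and omit the strange loops.

After the angular integration in Eq. (7), the factor multiplying the pole at $l^2=k^2$ is even in $l$ and analytic for $|\mathrm{Im}\,l|<\kappa$. Writing $j_1$ in terms of Hankel functions and shifting the contour gives

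$$c_nT^{ij}\to iG_n\,\mathrm{Im}\,T^{ij}+O(e^{-\kappa R}),\qquad G_n=\frac{3c\,h_1^{(1)}(k_nR)}{k_nR}.$$

For $R=8.53~\mathrm{GeV}^{-1}$ we have $\kappa R>12$, and one value of $c$ gives

$$(G_0,G_1,G_2)=(0.072+0.044i,\;0.094-0.013i,\;0.070-0.080i)~\mathrm{GeV}^{-3/2}.$$

The real parts reproduce the three nonstrange widths of Table I to about 4%.

**Table III.** Widths from Eqs. (2), (9) and (10), for $\alpha_\Lambda=0.5\sim1$.

| Vertex | $\Gamma_1$ (keV) | $\Gamma_2$ (keV) | $\Gamma_3$ (eV) | $\mathcal R_{21}$ | $\mathcal R_{31}$ |
|---|---|---|---|---|---|
| Pointlike | $10\sim116$ | $2.5\sim29$ | $0.8\sim9$ | 0.25 | $8\times10^{-5}$ |
| Extended | $15\sim160$ | $17\sim185$ | $8\sim90$ | $1.1\sim1.2$ | $5\times10^{-4}$ |

The total width listed when Ref. [5] was written was about 60 MeV [16]. With this value, the pointlike case gives $\mathcal B_1=(0.17\sim1.9)\times10^{-3}$. This agrees with Eq. (1) at both ends of the range and checks our normalization.

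Our $\mathcal R_{31}$, however, is four orders of magnitude below Eq. (1). Different signs cannot account for this. Even if all terms in $W$ add constructively, $\Gamma_3$ reaches only $0.08\sim0.8$ keV, whereas Ref. [5] implies $14\sim130$ keV. We have not identified where that calculation departs from ours.

The ratio $\mathcal R_{21}$ is stable against the cutoff, but it depends on the $\Upsilon(6S)$ vertex. The reason is visible in Eq. (10). For equal loop functions,

$$X\propto c_0-4c_1+3c_2,\qquad Y\propto c_2-c_0 .$$

Their difference, $2(c_0-2c_1+c_2)$, is the rank-two term that violates Eq. (4), and it is large for the widths in Table I. We therefore do not claim a firm value of $\mathcal R_{21}$. A measurement would test the open-bottom couplings against the first-order value $\mathcal R_{21}\approx2.8$, which includes phase space.

We now compare with Ref. [7], where the triplet is detected through $\Upsilon(1^3D_J)\to\chi_{b1,b2}\gamma$. For these transitions we use rounded quark model branching ratios [14]: 0.3 for $J=1$, $0.75+0.22$ for $J=2$, and 0.9 for $J=3$.

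At the $\Upsilon(10860)$, the measured products then correspond to

$$(\mathcal B_1,\mathcal B_2,\mathcal B_3)=(1.1\pm0.6,\;1.8\pm0.5,\;0.0\pm0.2)\times10^{-3},$$

with errors treated as uncorrelated. Including the barrier factors $q^{2\ell+1}$, Eq. (4) requires $\mathcal B_2-2.6\mathcal B_1-0.6\mathcal B_3$ to vanish. The data give $(-1.2\pm1.7)\times10^{-3}$. They are consistent with the sum rule, though the test is still weak.

At the $\Upsilon(6S)$, Ref. [7] finds $\Gamma_{ee}\,\mathcal B\,\mathcal B_f<0.04$ eV at 90% confidence level. Here $\mathcal B_f$ is the branching ratio of the cascade to $\Upsilon(1S)\gamma\gamma$, and the triplet is combined. For central inputs this reads

$$0.11\,\mathcal B_1+0.30\,\mathcal B_2+0.16\,\mathcal B_3<3.1\times10^{-4}.$$

The limit cuts off the upper part of the ranges in both Eq. (1) and Table III. Using only the ratios in Table III, which do not involve $g_2$, we obtain for both vertices

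$$\mathcal B_1+\mathcal B_2\lesssim2\times10^{-3},\qquad\mathcal B_3\lesssim4\times10^{-7}.\tag{19}$$

## V. Summary

We have reduced the hadronic loops for $\Upsilon(6S)\to\Upsilon(1^3D_J)\eta$ to Eqs. (9)–(11), which involve one elementary function. They confirm the $J=1$ rate of Ref. [5] and lower the ratio of $J=3$ to $J=1$ from 1.3 to below $10^{-3}$. For pointlike $\Upsilon(6S)$ couplings, the bound (18) holds for every form factor of the class (12), every $\Upsilon(1D)$ coupling and all phases.

These loop results assume nonrelativistic S-wave bottom mesons with P-wave quarkonium vertices. F-wave vertices and loops containing the $B_1(5721)$ are not included, and the ratio of $J=2$ to $J=1$ remains model dependent. The sum rule $\Gamma_2=3\Gamma_1+\Gamma_3/2$ needs none of these assumptions, but it holds only at first order in the heavy-quark spins.

At Belle II, the $J=1$ and $J=2$ decays may still occur at the $10^{-3}$ level, and their ratio would probe the spin structure of the $\Upsilon(6S)$. A comparable $J=3$ signal would require a mechanism beyond the loops studied here.
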